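# A short proof of the Gallo–Kapovich–Marden theorem

Claude

*Autonomous unpublished manuscript*

**Abstract.** Gallo, Kapovich and Marden showed that every nonelementary representation of a closed surface group in PSL(2,ℂ) is the monodromy of a complex projective structure. The structure is unbranched if the representation lifts to SL(2,ℂ), and has one branch point of order two otherwise. We give a short self-contained proof that uses neither pants decompositions nor Schottky groups. We cut the surface along one curve, triangulate one polygon, make two angles equal, and glue back.

## 1. Introduction

Let $S$ be a closed connected oriented surface of genus $g\ge2$. Let $\Gamma=\pi_1(S)$ act on the universal cover $\tilde S$, and let $\rho:\Gamma\to \mathrm{PSL}(2,\mathbb C)$ be a homomorphism. It is *elementary* if its image fixes a point of $\mathbb H^3$ or preserves a set of one or two points of the Riemann sphere $\mathbb P^1$.

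A *developing map* for $\rho$ is a map $f:\tilde S\to\mathbb P^1$ with two properties:

- $f\circ\gamma=\rho(\gamma)\circ f$ for all $\gamma\in\Gamma$;
- near each point, $f$ has the form $z\mapsto z^n$, $n\ge1$, in orientation-preserving topological charts.

Pulling back the complex structure of $\mathbb P^1$ makes $S$ a Riemann surface and $f$ holomorphic. So a developing map is the same as a possibly branched projective structure with monodromy $\rho$.

Let $k(f)$ be the sum of $n-1$ over the points of $S$. Thus $k(f)=0$ means that the structure is unbranched, and $k(f)=1$ means that it has a single branch point, of order two.

**Theorem** (Gallo–Kapovich–Marden). *The homomorphism $\rho$ has a developing map $f$ with $k(f)\le1$ if and only if it is nonelementary. For every such map, $k(f)=0$ if $\rho$ lifts to $\mathrm{SL}(2,\mathbb C)$, and $k(f)=1$ if it does not.*

This is Theorem 1.1.1 of [GKM], together with the necessity statement in the abstract of that paper.

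### Previous work

The original existence proof occupies Sections 2–10 of [GKM]. An induction with Dehn twists is used to find $3g-3$ curves that cut $S$ into pants, on each of which $\rho$ is an isomorphism onto a Schottky group. Structures on the pants are then made compatible and joined.

Le Fils [LF] found a gap in this argument: certain representations in genus two, the pentagon representations, have no such decomposition. He classified the exceptions, realized them separately, and gave alternative proofs of some intermediate steps. As far as I know, [GKM] as repaired in [LF] is the simplest complete proof available.

For *punctured* surfaces there is a different method. One labels the punctures by fixed points, following Fock and Goncharov [FoG]. One finds an ideal triangulation whose edges have distinct labels at their ends, following Allegretti and Bridgeland [AB]. One then applies Thurston's grafting. This was carried out by Gupta and Mj [GM], Gupta [Gu], and Faraco and Gupta [FaG].

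### What is new

The contribution of this paper is the proof, which makes the triangulation method work on closed surfaces. We cut $S$ along a single nonseparating curve with loxodromic monodromy, and build a structure on the twice-punctured complement from round discs and lunes. There are two main points.

1. The two punctures can be glued back together, with monodromy $\rho$, as soon as their total angles are equal (§4.4).
2. The triangulation can be chosen to contain a loop at each puncture, so that either angle can be increased independently (Lemmas 3 and 4). The only exception is a hexagon for which the angles are already equal.

Thus one loxodromic curve replaces $3g-3$ curves and $2g-2$ Schottky groups, and one equation between two angles replaces the compatibility conditions between pants. Pentagon representations need not be classified, or even defined.

No result of the papers above is used. We need only surface topology, linear algebra, the Poincaré–Hopf and Gauss–Bonnet formulas, and the degree of the canonical bundle.

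Besides the triangulation method, several ideas are borrowed. Widening a lune by $2\pi$ is the grafting of Maskit, Hejhal and Goldman (see [Go]), and §4.4 is a form of classical plumbing. Twisting about a loxodromic commutator in Lemma 1, and using a branch point to correct a parity, come from [GKM, §3.5 and §§9–10]. The arguments of §5 are classical.

**Conventions.** A Möbius transformation is *loxodromic* if its trace is not in $[-2,2]$. *Standard generators* $a_1,b_1,\dots,a_g,b_g$ are the usual simple loops, meeting only at the base point, with $\prod[a_i,b_i]=1$, where $[a,b]=aba^{-1}b^{-1}$. In §§2–4, $\rho$ is nonelementary.

## 2. One loxodromic curve

Call an element of $\Gamma$ *nonseparating* if it is freely homotopic to a nonseparating simple closed curve. We use the following observation.

(†) *Let $y_1,\dots,y_r$ be simple loops that meet only at the base point and are independent in $H_1(S;\mathbb Z/2)$. Then some product of $y_1^{\pm1},\dots,y_r^{\pm1}$, in some order and using each loop once, is nonseparating.*

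To see this, erase the loops inside a small disc about the base point. Join the $2r$ loose ends by disjoint chords so as to form as few closed curves as possible. If there were more than one curve, two chords on different curves would border the same region of the disc, and reconnecting them through that region would merge the curves. So there is one curve. It is nonzero in $H_1(S;\mathbb Z/2)$, hence nonseparating.

**Lemma 1.** *Some nonseparating element has loxodromic image.*

*Proof.* Suppose not. Present $S$ as a $4g$-gon with opposite sides identified. The segments joining midpoints of opposite sides give simple loops $x_1,\dots,x_{2g}$. They generate $\Gamma$, form a basis of $H_1(S;\mathbb Z/2)$, and meet only at the centre, where any two of them cross.

*Step 1: no $\rho([x_i,x_j])$ is loxodromic.* Suppose one is. Choose standard generators with $\{a_1,b_1\}=\{x_i,x_j\}$ and put $d=[a_1,b_1]$. Normalize so that $\rho(d)=\mathrm{diag}(\lambda,\lambda^{-1})$ with $|\lambda|>1$.

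The element $d$ is a product of commutators in each of the groups $\langle a_1,b_1\rangle$ and $\langle a_2,\dots,b_g\rangle$. So neither group has upper or lower triangular image. Hence there are $x\in\{a_1,b_1\}$ and $y\in\{a_2,\dots,b_g\}$ whose matrices $X,Y$ satisfy $X_{21}Y_{12}\ne0$.

By (†), after inverting $y$ if necessary, $xy$ is nonseparating. So are its images $xd^nyd^{-n}$ under Dehn twists about $d$. Their traces
$$X_{11}Y_{11}+X_{22}Y_{22}+\lambda^{2n}X_{21}Y_{12}+\lambda^{-2n}X_{12}Y_{21}$$
are unbounded, a contradiction.

*Step 2: $\rho$ is elementary.* Identify $2\times2$ complex matrices with complex quaternions $t+\xi$. Here $t$ is half the trace, $\xi\in\mathbb C^3$, and $\xi\eta=-\xi\cdot\eta+\xi\times\eta$, the dot product being complex bilinear. The determinant is $t^2+\xi\cdot\xi$, and conjugation acts on $\mathbb C^3$ as the full group $\mathrm{SO}(3,\mathbb C)$.

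Lift $\rho(x_i)$ to $X_i=t_i+\xi_i\in\mathrm{SL}(2,\mathbb C)$, so that $X_i^{-1}=t_i-\xi_i$. By assumption and Step 1, each of the following half-traces lies in $[-1,1]$.

- The half-trace of $X_i$ is $t_i$. So $t_i$ is real and $\xi_i\cdot\xi_i=1-t_i^2\ge0$.
- For the product of $x_i,x_j$ given by (†), it is $t_it_j\pm\xi_i\cdot\xi_j$. So $\xi_i\cdot\xi_j$ is real.
- For the product of $x_i,x_j,x_l$ given by (†), it is a real number plus or minus $\det(\xi_i,\xi_j,\xi_l)$. So this determinant is real.
- For $[X_i,X_j]$, it is $1-2G_{ij}$, where $G_{ij}=(\xi_i\cdot\xi_i)(\xi_j\cdot\xi_j)-(\xi_i\cdot\xi_j)^2$. So $G_{ij}\ge0$.

The Gram matrix $(\xi_i\cdot\xi_j)$ is therefore real, and all its principal minors are nonnegative: those of size three are squares of real determinants, and larger ones vanish. Hence it is positive semidefinite.

Suppose its rank is at least two. Then some $G_{ij}>0$, so the real span of $\xi_i,\xi_j$ has an orthonormal basis. After a conjugation we have $\xi_i,\xi_j\in\mathbb R^3$. Every $\xi_l$ has real dot products with the real basis $\xi_i,\xi_j,\xi_i\times\xi_j$, and so is real. Thus every $X_l$ is a real unit quaternion, that is, an element of $\mathrm{SU}(2)$.

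Suppose its rank is at most one. Then the complex span $V$ of the $\xi_l$ either has dimension at most one or contains a vector $\nu\neq0$ orthogonal to $V$. In the first case the $X_l$ commute. In the second, $\nu$ is a nilpotent matrix with $\mathrm{tr}(\nu\xi_l)=0$, so every $X_l$ preserves $\ker\nu$. Either way the $X_l$ have a common eigenvector.

In all cases $\rho$ is elementary, a contradiction. ∎

Fix a nonseparating simple closed curve $c$ with loxodromic monodromy, and put $\Sigma=S\setminus c$. Let $\tilde\Sigma$ be a component of the preimage of $\Sigma$ in $\tilde S$. Let $\Gamma'\cong\pi_1(\Sigma)$ be its stabilizer, and put $H=\rho(\Gamma')$.

**Lemma 2.** *The group $H$ preserves no set of one or two points of $\mathbb P^1$.*

*Proof.* Choose standard generators so that $a_1$ represents $c$ and
$$\Gamma'=\langle a_1,\ b_1a_1b_1^{-1},\ a_2,b_2,\dots,a_g,b_g\rangle .$$
Put $A=\rho(a_1)$, $B=\rho(b_1)$ and $A'=BAB^{-1}$. Since $H$ and $B$ generate the nonelementary group $\rho(\Gamma)$, it suffices to show that $B$ would preserve such a set too.

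An $H$-invariant pair of points is the fixed set of both loxodromics $A$ and $A'$, so $B$ preserves it.

If $H$ fixes a point $p$, the derivative at $p$ is a homomorphism $H\to\mathbb C^*$. It takes the same value on $A$ and $A'$, because $AA'^{-1}$ is a product of commutators in $H$. So $p$ is attracting for both or repelling for both, and therefore $Bp=p$. ∎

## 3. A labelled polygon

Compactify $\Sigma$ by adding a *black* point at one end and a *white* point at the other. This gives a closed surface $\bar\Sigma$ of genus $g-1$ with two marked points. Correspondingly, add to $\tilde\Sigma$ one black or white *vertex* for each lift of $c$ that borders it. An arc in $\Sigma$ running between marked points lifts to arcs running between vertices.

The stabilizer of a vertex $v$ is generated by the element $\gamma_v$ that makes one counterclockwise turn about the marked point. It is conjugate in $\Gamma$ to $c^{\pm1}$. Define the *label* $\ell(v)\in\mathbb P^1$ to be the attracting fixed point of $\rho(\gamma_v)$. Then
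$$\ell(\gamma v)=\rho(\gamma)\,\ell(v)\qquad(\gamma\in\Gamma').$$
The derivative $\mu$ of $\rho(\gamma_v)$ at $\ell(v)$ satisfies $0<|\mu|<1$. It is the same for all vertices of both colours, since a loxodromic and its inverse have the same attracting multiplier.

Call an arc *good* if the two ends of one lift, and hence of every lift, have different labels.

**Lemma 3.** *The group $\Gamma'$ has a fundamental polygon $P$ with $4g-2$ vertices, alternately black and white, all of whose sides are good. The black vertices of $P$ do not all have the same label, and neither do the white ones.*

*Proof.* Identifying opposite sides of a $(4g-2)$-gon gives a surface of genus $g-1$ with two vertices, which alternate around the polygon. So there are $2g-1\ge3$ arcs in $\bar\Sigma$, from the black point to the white point, that cut it into a disc. Lift the disc to a polygon $P$. Its side pairings generate $\Gamma'$.

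We claim that any one arc $e$ can be replaced by a good black–white arc, keeping the others. Let $\delta\in\Gamma'$ pair the two sides of $P$ over $e$. These sides are not adjacent, because neither marked point has valence one. Erasing $e$ leaves an annulus, whose universal cover is the strip $\bigcup_n\delta^nP$. Along each of its two boundary lines $L_1,L_2$, black and white vertices alternate.

Any vertex of $L_1$ can be joined to any vertex of $L_2$ by an arc that projects to a simple arc across the annulus. If the two vertices have different colours, this arc can replace $e$.

Suppose that none of these replacements is good. Then all black vertices of $L_1$ and all white vertices of $L_2$ have one label $p$. All white vertices of $L_1$ and all black vertices of $L_2$ have one label $q$, possibly equal to $p$. So every edge of $L_1\cup L_2$ has label set $\{p,q\}$. Every side pairing of $P$, including $\delta$, carries some such edge to another. Hence $H$ preserves $\{p,q\}$, contrary to Lemma 2.

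This proves the claim, and we make the arcs good one at a time. Finally, each side pairing takes a black vertex of $P$ to a black vertex of $P$. If these vertices all had the same label, $H$ would fix it, contrary to Lemma 2. The same holds for white. ∎

The next lemma is purely combinatorial.

**Lemma 4.** *One of the following holds.*

**(a)** *$P$ has a triangulation by good diagonals, one of which joins two black vertices and one of which joins two white vertices.*

**(b)** *$P$ is a hexagon whose labels in cyclic order are $p,q,r,p,q,r$, with $p,q,r$ distinct.*

*Proof.* Call a vertex of a polygon an *ear* if its two neighbours have different labels. An ear can be cut off by a good diagonal.

First, *any polygon with good sides and at least three different labels has a triangulation by good diagonals.* If some label occurs only once, draw all diagonals from that vertex. Otherwise cut off an ear and use induction. An ear exists because the labels are not 2-periodic, and no label is lost by cutting it off.

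Going around $P$, the white labels change at least twice, so there are at least two black ears. Likewise there are at least two white ears. Some black ear $x$ and some white ear $y$ are not adjacent, since otherwise $\partial P$ would contain a cycle of length four.

Cut off $x$ and $y$. This uses a white–white diagonal and a black–black diagonal. If the remaining polygon has at least three labels, (a) follows.

Otherwise its labels alternate between two values $p$ and $q$. Each of $x,y$ then has neighbours labelled $p$ and $q$, so $\ell(x),\ell(y)\notin\{p,q\}$. Discard the two cuts, and write the two paths from $x$ to $y$ in $\partial P$ as
$$x,u_1,\dots,u_s,y\qquad\text{and}\qquad x,v_1,\dots,v_t,y,$$
where $s\ge t\ge2$ are even.

- If $s\ge4$, the diagonal $u_3v_1$ is good, since $\ell(u_3)=\ell(u_1)\ne\ell(v_1)$. Cut along it, and draw all diagonals from $x$ in one piece and from $y$ in the other. They are good and include $xu_2$ and $yu_{s-1}$, so (a) holds.
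- If $s=t=2$ and $\ell(x)\ne\ell(y)$, the diagonals $xy$, $xu_2$, $yv_1$ give (a).
- If $s=t=2$ and $\ell(x)=\ell(y)$, then (b) holds. ∎

## 4. Construction of the developing map

### 4.1. Discs and lunes

Lemma 4 gives a cell decomposition of $\bar\Sigma$ with good edges. Its *faces* are triangles in case (a), and a single hexagon in case (b). Thicken every edge to a *bigon* with the same two ends, so that faces meet only at marked points.

The lifted faces and bigons tile $\tilde\Sigma$ and are permuted freely by $\Gamma'$. We define $f$ on one tile of each orbit, faces first, and extend equivariantly. On each tile, $f$ will preserve orientation and send each vertex to its label.

*Faces.* The three labels of a triangle are distinct. Taken in boundary order, they determine an oriented circle. Map the triangle homeomorphically onto the round disc to the left of this circle. In case (b), map the hexagon onto the disc determined by $p,q,r$ by a double cover with one interior branch point.

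*Bigons.* The two sides of a bigon have now been mapped onto circular arcs joining the same two distinct points. Take a Möbius coordinate in which these points are $0$ and $\infty$, so that the arcs are rays. Identify the bigon minus its vertices with $\mathbb R\times[0,1]$, preserving orientation, with the vertex labelled $0$ at $-\infty$. On the sides we have
$$f(x,j)=\exp\big(h_j(x)+i\phi_j\big)\qquad(j=0,1),$$
where $h_0,h_1$ are increasing homeomorphisms of $\mathbb R$. Choose the arguments so that $\phi_1>\phi_0$, and extend $f$ by interpolating the exponents linearly. We call $\phi_1-\phi_0$ the *angle* of the bigon. We are free to increase it by any multiple of $2\pi$.

Near a common side, two adjacent tiles are mapped to opposite sides of a circular arc. So $f:\tilde\Sigma\to\mathbb P^1$ is an orientation-preserving local homeomorphism, except at the branch points in case (b).

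Each corner of a tile is a *sector*. By this we mean that, in some Möbius coordinate vanishing at the label, $\log f$ maps the corner homeomorphically onto a half-strip
$$\{\mathrm{Re}\,w\le r,\ \ \phi\le \mathrm{Im}\,w\le\phi+\theta\}.$$
The angle $\theta$ is $\pi$ for a face, and $\phi_1-\phi_0$ at both ends of a bigon. Let $\Theta_\bullet>0$ and $\Theta_\circ>0$ be the sums of the angles at the black and white points of $\bar\Sigma$.

### 4.2. The map near a puncture

The next lemma uses only that, near the vertices, $f$ is an equivariant local homeomorphism made of sectors.

**Lemma 5.** *Let $v$ be a vertex, let $\Theta$ be the total angle at the marked point below it, and put $\tau=\log|\mu|+i\Theta$. Take a coordinate on $\mathbb P^1$ in which $\rho(\gamma_v)z=\mu z$. Then $e^\tau=\mu$. Moreover, on the lift at $v$ of some punctured neighbourhood of the marked point,*
$$f=e^{\tau\zeta},\qquad \zeta\circ\gamma_v=\zeta+1,$$
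*where $\zeta$ is a homeomorphism onto a half-plane $\{\mathrm{Im}\,\zeta>R_0\}$.*

*Proof.* Let $E$ be a small closed disc about the marked point, with that point removed, and let $\tilde E$ be its lift at $v$. Modulo $\gamma_v$ there are finitely many corners at $v$, and $f\to0$ in each. So for small $E$, the map $f$ omits $0$ and $\infty$ on $\tilde E$. Write $f=e^w$ there. Then $w\circ\gamma_v-w$ is a constant logarithm of $\mu$.

The ratio of two Möbius coordinates vanishing at $\ell(v)$ has a finite nonzero limit at that point. Hence, as we approach $v$ within a corner, $\mathrm{Re}\,w\to-\infty$ and $\mathrm{Im}\,w$ stays bounded. Along the two sides of the corner, $\mathrm{Im}\,w$ has limits that differ by its angle. Summing over one turn gives $w\circ\gamma_v-w=\tau$. In particular $e^\tau=\mu$.

Put $\zeta=w/\tau$. Since $\Theta>0$,
$$\mathrm{Im}\,\zeta=\frac{\log|\mu|\cdot\mathrm{Im}\,w-\Theta\cdot\mathrm{Re}\,w}{|\tau|^2}\longrightarrow+\infty$$
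in each corner. So $Z=e^{2\pi i\zeta}$ descends to a map $E\to\mathbb C^*$ that is a local homeomorphism in the interior and tends to $0$ at the puncture.

Take $0<\varepsilon<\min_{\partial E}|Z|$. Over the punctured disc $\{0<|Z|<\varepsilon\}$, the map $Z$ is proper, hence a covering. This covering is connected: every component must approach the puncture, and one component contains a punctured neighbourhood of it. Since $\zeta\circ\gamma_v=\zeta+1$, a small loop about the puncture has image of winding number one. So the covering has one sheet. Lifting it gives the assertion about $\zeta$. ∎

### 4.3. Making the two angles equal

We now arrange that $\Theta_\bullet=\Theta_\circ$, with at most one branch point on $\Sigma$, of order two.

In case (b) this already holds. The hexagon has three corners of each colour, and every bigon has one end of each colour.

In case (a) there is no branch point yet. By Lemma 5, both total angles are congruent to $\arg\mu$ modulo $2\pi$. Widening the bigon of a black–black diagonal by $2\pi$ adds $4\pi$ to $\Theta_\bullet$ and leaves $\Theta_\circ$ unchanged. A white–white diagonal does the reverse. So we can arrange that
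$$\Theta_\circ-\Theta_\bullet\in\{0,2\pi\}.$$

If the difference is $2\pi$, take a triangle with a black vertex. Choose a coordinate in which its image is the upper half-plane and the label of that vertex is $0$. Slit the triangle along the preimage of the segment $[0,i]$. Sew in a bigon of angle $2\pi$, that is, a copy of $\mathbb P^1$ slit along $[0,i]$. Do this equivariantly.

The black corner of angle $\pi$ becomes three sectors, of angles $\pi/2$, $2\pi$ and $\pi/2$. So now $\Theta_\bullet=\Theta_\circ$, and Lemma 5 still applies. The inner end of the slit has total angle $4\pi$, so it is a branch point of order two. It is the only branch point on $\Sigma$.

### 4.4. Closing the cut

Extend $f$ by $\Gamma$-equivariance to all components of the preimage of $\Sigma$ in $\tilde S$. It remains to modify $f$ near the lifts of $c$.

Fix a lift $\tilde c$. Its two sides induce opposite orientations on it, so their counterclockwise generators are mutually inverse. Call them $\gamma$ on side $0$ and $\gamma^{-1}$ on side $1$. Take a coordinate $z$ in which $\rho(\gamma)z=\mu z$.

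Apply Lemma 5 on side $0$ with the coordinate $z$, and on side $1$ with the coordinate $1/z$. Because $\Theta_\bullet=\Theta_\circ$, the number $\tau$ is the same on both sides. We get $f=e^{\tau\zeta}$ on side $0$ and $1/f=e^{\tau\zeta'}$ on side $1$. For an integer $n$, put
$$\zeta_0=\zeta,\qquad \zeta_1=-\zeta'+\frac{2\pi in}{\tau}.$$
Then on side $j$, for $j=0,1$,
$$f=e^{\tau\zeta_j},\qquad \zeta_j\circ\gamma=\zeta_j+1 .$$

Fix a large $R$. The set
$$N=\{\mathrm{Im}\,\zeta\ge R\}\ \cup\ \tilde c\ \cup\ \{\mathrm{Im}\,\zeta'\ge R\}$$
is a lift of a closed annulus about $c$ that contains no branch point. The map $\zeta_0$ sends one boundary line of $N$ homeomorphically onto the horizontal line at height $R$. The map $\zeta_1$ sends the other onto the horizontal line at height
$$R'=-R+\frac{2\pi n\log|\mu|}{|\tau|^2}.$$
Since $|\mu|\ne1$, we can choose $n$ so that $R'>R$.

Identify $N$ with $\mathbb R\times[0,1]$ so that $\gamma(x,t)=(x+1,t)$ and the line $t=j$ lies on side $j$. Define
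$$\eta(x,t)=(1-t)\,\zeta_0(x,0)+t\,\zeta_1(x,1).$$
The functions $x\mapsto\mathrm{Re}\,\zeta_j(x,j)$ are homeomorphisms of $\mathbb R$ commuting with $x\mapsto x+1$, so they are increasing. Hence $\eta$ is a homeomorphism of $N$ onto the strip $\{R\le\mathrm{Im}\le R'\}$, and $\eta\circ\gamma=\eta+1$.

Just outside $N$, the values of $\zeta_0$ lie below this strip and those of $\zeta_1$ lie above it. So $\zeta_0$, $\eta$ and $\zeta_1$ fit together to form a local homeomorphism near $N$. It preserves orientation because $\zeta_0$ does.

Redefine $f$ on $N$ to be $e^{\tau\eta}$. This agrees with the old map on $\partial N$, and it satisfies $f\circ\gamma=e^\tau f=\rho(\gamma)\circ f$. Make the corresponding change on every translate of $N$. The result is a $\rho$-equivariant map on all of $\tilde S$, with no new branch points. We have proved:

**Proposition 6.** *Every nonelementary $\rho$ has a developing map with $k(f)\le1$.* ∎

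## 5. The necessary conditions

Now let $\rho$ be arbitrary.

**Proposition 7.** *Suppose $\rho$ has a developing map $f$ with $k=k(f)\le1$. Then $\rho$ is nonelementary, and it lifts to $\mathrm{SL}(2,\mathbb C)$ if and only if $k=0$.*

*Proof.* Give $S$ the complex structure in which $f$ is holomorphic. Note that $k<2g-2$.

*The representation is nonelementary.* If $\rho(\Gamma)$ fixes a point of $\mathbb H^3$, it preserves a round metric on $\mathbb P^1$. By Gauss–Bonnet, the pulled-back metric on $S$ has area $2\pi(2-2g+k)<0$, which is absurd.

If $\rho(\Gamma)$ preserves a set of one or two points, normalize it to be $\{\infty\}$ or $\{0,\infty\}$. Put $\omega=df$ in the first case and $\omega=df/f$ in the second. Each deck transformation multiplies $\omega$ by a constant. So $\omega$ is a nonzero meromorphic section of the canonical bundle tensored with a flat line bundle. This bundle has degree $2g-2$, so $\omega$ has at least $2g-2$ zeros on $S$, counted with multiplicity. But $\omega$ has at most $k$ zeros, a contradiction.

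*Lifting.* Send a nonzero tangent vector $a\,\partial_z$ at $z$ to $\pm a^{-1/2}(z,1)$. This extends over $z=\infty$ to a $\mathrm{PSL}(2,\mathbb C)$-equivariant identification of the nonzero tangent vectors of $\mathbb P^1$ with $(\mathbb C^2\setminus\{0\})/\pm1$.

Choose a small coordinate disc in $S$, centred at the branch point if there is one, on which $f(t)=t^{k+1}$ up to a Möbius transformation. Let $S_0$ be the complement of its interior, and let $W$ be a nowhere vanishing vector field on $S_0$. On the universal cover of $S_0$, the map $df(W)$ lifts to a continuous map $F$ with values in $\mathbb C^2\setminus\{0\}$.

For each $\gamma\in\pi_1(S_0)$, exactly one lift $\tilde\rho(\gamma)\in\mathrm{SL}(2,\mathbb C)$ of $\rho(\gamma)$ satisfies $F\circ\gamma=\tilde\rho(\gamma)F$. By uniqueness, $\tilde\rho$ is a homomorphism.

By Poincaré–Hopf, $W$ has winding number $2-2g$ along the boundary of the disc, in the coordinate $t$. So $df(W)$ has winding number $2-2g+k$. Because of the square root, $\tilde\rho$ sends the boundary loop to $(-1)^kI$. That is,
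$$\prod_{i=1}^g\,[\tilde\rho(a_i),\tilde\rho(b_i)]=(-1)^kI .$$
The left side does not depend on which lifts of $\rho(a_i)$ and $\rho(b_i)$ are used, and $\rho$ lifts exactly when it equals $I$. So $\rho$ lifts if and only if $k=0$. ∎

Propositions 6 and 7 together prove the Theorem.
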